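\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{A short proof of stationarity and ergodicity for observation-driven models in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doukhan, Neumann and Truquet proved that an observation-driven model with strictly exogenous covariates has a stationary and ergodic solution, unique in distribution, under a semi-contraction condition, a drift condition and a total variation bound. The contraction and drift coefficients are random and have only logarithmic moments. We give a short proof of this theorem. All trajectories are driven by the same i.i.d.\ noise, and a one-step inequality for a bounded function of their distance shows that the backward iterations are Cauchy in probability. The limit is a function of the past covariates and noise, so it is stationary and ergodic by construction. The same inequality gives uniqueness.
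\end{abstract}

\section{Introduction}

In an observation-driven model, the distribution of the current observation $Y_t$ is determined by a latent variable $\lambda_t$, which is updated from $\lambda_{t-1}$ and $Y_{t-1}$. GARCH processes and the usual autoregressions for counts or categories are of this form. Inference for these models starts from a stationary and ergodic solution, and constructing one is delicate for two reasons. The latent chain need not be irreducible when the observations are discrete, and the update is discontinuous in $Y_{t-1}$ when there is a threshold. For models without covariates, these difficulties were addressed by coupling in \citep{DDM} and \citep{DN}.

With strictly exogenous covariates, the latent process becomes a Markov chain in a random environment. Doukhan, Neumann and Truquet \citep{DNT} treated this case under weak assumptions: the update contracts only in the latent variable, and only on logarithmic average over the environment. Their proof runs a maximal coupling along a sequence of favourable times of the environment. It bounds exponential moments of delayed return times, as in \citep{DN}, and makes repeated coupling attempts at these times. This gives a Wasserstein limit for the conditional laws, from which the solution is built by Kolmogorov's theorem. Ergodicity is then obtained from a skew-product chain. We know of no other proof under these assumptions. The later theorem of \citep{Tru} requires small sets, which are not available here in general.

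The purpose of this paper is to prove the theorem of \citep{DNT} without any of these steps. Two observations make this possible. First, for a suitably weighted distance $D_t$ between two coupled trajectories, $e^{-cD_t}$ is a bounded submartingale whose conditional increment is at least $D_te^{-cD_t}$. Tightness alone then forces $D_t$ to become small, and nothing has to be known about what happens after a failed coupling attempt. Second, this inequality does not need a maximal coupling. We can therefore couple all trajectories at once and obtain the solution as a limit of random variables. As a by-product, the solution is a causal function of the covariates and of an i.i.d.\ sequence. The Wasserstein rates that appear as intermediate results in \citep{DNT} are not part of the theorem, and we do not reprove them.

Several ingredients come from earlier work. The simultaneous coupling is the Poisson rejection sampler of Angel and Spinka \citep{AS}, who trace it back to Broder and to Kleinberg and Tardos. The use of backward iterations is classical \citep{DF}, and a common Poisson noise plays a similar role for point processes in \citep{BM}. The weight in $D_t$ is a Lyapunov norm, as in the theory of random dynamical systems \citep{Arnold}, and the series that controls the drift is that of \citep{Brandt}. The idea that trajectories approach each other as long as their observations agree underlies \citep{DDM,DN,DNT}. Bounded or concave functions of a distance are used to obtain contraction in \citep{HMS,Eberle}. What we add is the one-step inequality (\ref{key}) and its combination with these tools.

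Section \ref{S1} contains the assumptions and the theorem, and Section \ref{S2} the proof. In Section \ref{S3} we describe two models for which the noise takes a familiar form.

\section{General result}\label{S1}

The observations, the latent variables and the covariates take their values in non-empty Borel sets $E\subset\R^g$, $F\subset\R^k$ and $L\subset\R^d$ respectively, and $\vert\cdot\vert$ is a norm on $\R^k$. We are given a probability kernel $p$ from $F$ to $E$, a measurable map $f\colon F\times E\times L\to F$, and a stationary and ergodic $L$-valued process $X=(X_t)_{t\in\Z}$. A \emph{solution} is a process $((Y_t,\lambda_t,X_t))_{t\in\Z}$, on any probability space carrying a copy of $X$, such that almost surely
\begin{equation}\label{dynamic}
\P\left(Y_t\in A\mid X,\lambda_t,(Y_j,\lambda_j)_{j<t}\right)=p(A\vert\lambda_t),\qquad \lambda_{t+1}=f(\lambda_t,Y_t,X_t)
\end{equation}
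for each $t\in\Z$ and each Borel set $A\subset E$. We write $d_{TV}(\mu,\mu')=\sup_A\vert\mu(A)-\mu'(A)\vert$. The assumptions are those of \citep{DNT}.

\begin{description}
\item[A1] For some measurable $\kappa\colon L\to\R_+$ with $\E\log^+\kappa(X_0)<\infty$ and $\E\log\kappa(X_0)<0$,
$$\vert f(s,y,x)-f(s',y,x)\vert\leq\kappa(x)\vert s-s'\vert,\qquad s,s'\in F,\ y\in E,\ x\in L.$$
\item[A2] For some $\alpha\in(0,1]$ and some measurable $V\colon F\to\R_+$ and $\gamma,\delta\colon L\to\R_+$ with $\E\log^+\gamma(X_0)<\infty$, $\E\log^+\delta(X_0)<\infty$ and $\E\log\gamma(X_0)<0$,
$$V(s)\geq\vert s\vert^\alpha,\qquad \int V(f(s,y,x))\,p(dy\vert s)\leq\gamma(x)V(s)+\delta(x),\qquad s\in F,\ x\in L.$$
\item[A3] For some polynomial $\phi$ with positive coefficients and no constant term,
$$d_{TV}\left(p(\cdot\vert s),p(\cdot\vert s')\right)\leq1-e^{-\phi(\vert s-s'\vert)},\qquad s,s'\in F.$$
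\end{description}

\begin{theo}\label{main}
Assume {\bf A1-A3}.
\begin{enumerate}
\item If $F$ is closed, (\ref{dynamic}) has a stationary and ergodic solution.
\item All stationary solutions of (\ref{dynamic}) have the same distribution.
\end{enumerate}
\end{theo}

\paragraph{Discussion of the assumptions}
\begin{enumerate}
\item
The statement in \citep{DNT} (Theorem 1 of the arXiv version) does not mention that $F$ is closed. This is implicit in the proof given there, which uses completeness of the Wasserstein space over $F$, and it holds in all the examples of that paper. It cannot be omitted. Take $F=(0,1]$, $f(s,y,x)=s/2$ and $p(\cdot\vert s)$ not depending on $s$. Then {\bf A1-A3} hold with $\kappa=\gamma=1/2$, $\delta=\alpha=1$, $V(s)=s$ and $\phi(r)=r$, but a solution would satisfy $0<\lambda_0\leq2^{-n}$ for every $n$. The note at the end of Section \ref{S2} gives a necessary and sufficient condition for existence when $F$ is an arbitrary Borel set.
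\item
Assumption {\bf A2} is used only to prove the tightness in Lemma \ref{tight}.
\item
About $\phi$ we use only that it is continuous and strictly increasing on $\R_+$, and that $\phi(\rho r)\leq\rho\phi(r)$ for $0\leq\rho\leq1$ and $r\geq0$.
\end{enumerate}

\section{Proof of the main result}\label{S2}

\subsection{Simultaneous coupling and proof strategy}

We first realize all the distributions $p(\cdot\vert s)$ as functions of a single noise variable. We then show that the trajectories started from a fixed point are tight (Lemma \ref{tight}) and that tight trajectories forget their initial values (Proposition \ref{forget}). Both parts of the theorem follow from this.

The first lemma is Coupling I of \citep[Section 2.1]{AS}. We include the proof because we need measurability in $s$.

\begin{lem}\label{coupling}
There are a random element $U$ and a jointly measurable $E$-valued map $\Psi$ such that, for all $s,s'\in F$, the variable $\Psi(s,U)$ has distribution $p(\cdot\vert s)$ and
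$$\P\left(\Psi(s,U)=\Psi(s',U)\right)\geq e^{-2\phi(\vert s-s'\vert)}.$$
\end{lem}

\paragraph{Proof of Lemma \ref{coupling}}
Let $(s_j)_{j\geq1}$ be dense in $F$ and $\nu=\sum_j2^{-j}p(\cdot\vert s_j)$. By {\bf A3}, a $\nu$-null set is null for every $p(\cdot\vert s)$. So $p(\cdot\vert s)$ has a $\nu$-density $q(s,\cdot)$, and $q$ can be taken jointly measurable: by martingale convergence one may use $q(s,y)=\limsup_np(C_n(y)\vert s)/\nu(C_n(y))$, where $C_n(y)$ is the trace on $E$ of the dyadic cube of side $2^{-n}$ containing $y$ and $0/0=0$. Put
$$\mu=\nu\otimes\mathrm{Leb}\quad\mbox{on }E\times\R_+,\qquad \Gamma_s=\{(y,v):v<q(s,y)\}.$$

Let $U=((y_i,v_i,\tau_i))_{i\geq1}$ list the points of a Poisson process on $E\times\R_+\times\R_+$ with intensity $\mu\otimes\mathrm{Leb}$, and regard $\tau_i$ as the arrival time of $(y_i,v_i)$. If $0<\mu(\Gamma)<\infty$, there is almost surely a unique first point to arrive in $\Gamma$, and its distribution is $\mu(\cdot\cap\Gamma)/\mu(\Gamma)$. Define $\Psi(s,U)$ as the $y$-coordinate of the first point to arrive in $\Gamma_s$, or as a fixed element of $E$ if there is no unique such point. This involves countably many measurable comparisons, so $\Psi$ is jointly measurable. Since $\mu(\Gamma_s\cap(A\times\R_+))=p(A\vert s)$, the distribution of $\Psi(s,U)$ is $p(\cdot\vert s)$.

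Let $a=1-d_{TV}(p(\cdot\vert s),p(\cdot\vert s'))$, so that $\mu(\Gamma_s\cap\Gamma_{s'})=a$ and $\mu(\Gamma_s\cup\Gamma_{s'})=2-a$. We have $\Psi(s,U)=\Psi(s',U)$ whenever the first point to arrive in $\Gamma_s\cup\Gamma_{s'}$ lies in $\Gamma_s\cap\Gamma_{s'}$. This has probability $a/(2-a)\geq a^2\geq e^{-2\phi(\vert s-s'\vert)}$. $\square$
\bigskip

Let $\mathcal{G}$ be a sigma-field containing $\sigma(X)$, and let $(U_t)_{t\in\Z}$ be i.i.d.\ copies of $U$, independent of $\mathcal{G}$. Set $\F_t=\mathcal{G}\vee\sigma(U_j:j<t)$. Since $U_t$ is independent of $\F_t$, Lemma \ref{coupling} gives, for $\F_t$-measurable $F$-valued variables $S$ and $S'$,
\begin{equation}\label{cond}
\P\left(\Psi(S,U_t)\in A\mid\F_t\right)=p(A\vert S),\qquad
\P\left(\Psi(S,U_t)=\Psi(S',U_t)\mid\F_t\right)\geq e^{-2\phi(\vert S-S'\vert)}.
\end{equation}
A \emph{path started at time $m$} is a sequence $(Y_t,\lambda_t)_{t\geq m}$, with $\lambda_m$ a $\mathcal{G}$-measurable $F$-valued variable, such that
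$$Y_t=\Psi(\lambda_t,U_t),\qquad\lambda_{t+1}=f(\lambda_t,Y_t,X_t),\qquad t\geq m.$$
Thus $\lambda_t$ is $\F_t$-measurable. A family of paths is \emph{tight} if $\P(\vert\lambda_t\vert>R)\to0$ as $R\to\infty$, uniformly over its members and over the times at which they are defined. We fix $s_0\in F$ and write $(Y^m_t,\lambda^m_t)_{t\geq m}$ for the path with $\lambda^m_m=s_0$.

\subsection{Control of the environment and tightness}

Write $\kappa_t=\kappa(X_t)$, $\gamma_t=\gamma(X_t)$ and $\delta_t=\delta(X_t)$, and fix $\rho\in(0,1)$ with $\E\log\kappa_0<\log\rho$. With empty products equal to $1$, define the stationary sequences
$$K_t=\sum_{j\geq0}\rho^{-j}\kappa_t\cdots\kappa_{t+j-1},\qquad
B_t=\sum_{j\geq0}\gamma_{t-1}\cdots\gamma_{t-j}\left(V(s_0)+\delta_{t-j-1}\right).$$
Both series converge almost surely by the root test. Indeed, the ergodic theorem gives
$$(\kappa_t\cdots\kappa_{t+j-1})^{1/j}\to e^{\E\log\kappa_0}<\rho,\qquad(\gamma_{t-1}\cdots\gamma_{t-j})^{1/j}\to e^{\E\log\gamma_0}<1,$$
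with $e^{-\infty}=0$, and $j^{-1}\log^+\delta_{t-j-1}\to0$ by the Borel--Cantelli lemma. Separating the first term of each series, we get
\begin{equation}\label{rec}
K_t=1+\rho^{-1}\kappa_tK_{t+1},\qquad B_{t+1}=V(s_0)+\delta_t+\gamma_tB_t.
\end{equation}

\begin{lem}\label{tight}
The family of paths $(Y^m,\lambda^m)$, $m\in\Z$, is tight.
\end{lem}

\paragraph{Proof of Lemma \ref{tight}}
We have $V(\lambda^m_m)=V(s_0)\leq B_m$. By {\bf A2} and (\ref{cond}), $\E[V(\lambda^m_{t+1})\mid\F_t]\leq\gamma_tV(\lambda^m_t)+\delta_t$. Induction and (\ref{rec}) then give $\E[V(\lambda^m_t)\mid X]\leq B_t$ for all $t\geq m$. Markov's inequality, applied conditionally on $X$, yields
$$\P(\vert\lambda^m_t\vert>R)\leq\E\left[\min(1,R^{-\alpha}B_0)\right].$$
The right-hand side does not depend on $m$ or $t$, and it tends to $0$ as $R\to\infty$. $\square$

\subsection{Loss of memory}

\begin{prop}\label{forget}
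Consider a tight family of paths. For every $\varepsilon>0$ there is an integer $n$ such that
$$\P\left(\vert\lambda_t-\lambda'_t\vert>\varepsilon\right)\leq\varepsilon$$
for all $t\in\Z$ and all paths $(Y,\lambda)$, $(Y',\lambda')$ of the family started at or before time $t-n$.
\end{prop}

\paragraph{Proof of Proposition \ref{forget}}
At the times when both paths are defined, set
$$D_t=\phi\left(K_t\vert\lambda_t-\lambda'_t\vert\right).$$
This variable is $\F_t$-measurable, because $K_t$ is a function of $X$. Since $K_t\geq1$, (\ref{cond}) gives $\P(Y_t=Y'_t\mid\F_t)\geq e^{-2D_t}$. On the event $\{Y_t=Y'_t\}$, {\bf A1} and (\ref{rec}) give
$$K_{t+1}\vert\lambda_{t+1}-\lambda'_{t+1}\vert\leq K_{t+1}\kappa_t\vert\lambda_t-\lambda'_t\vert\leq\rho K_t\vert\lambda_t-\lambda'_t\vert,$$
and hence $D_{t+1}\leq\rho D_t$. Take $c=3/(1-\rho)$, so that $2+c\rho=c-1$. Discarding the event $\{Y_t\neq Y'_t\}$, we obtain
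\begin{equation}\label{key}
\E\left[e^{-cD_{t+1}}\mid\F_t\right]\geq e^{-2D_t}e^{-c\rho D_t}=e^{-cD_t}e^{D_t}\geq e^{-cD_t}+D_te^{-cD_t}.
\end{equation}

Let $M>0$ and $\eta=e^{-cM}/c\in(0,1)$. For every $x\geq0$,
$$xe^{-cx}\geq\eta\left(1-e^{-cx}-\1_{\{x>M\}}\right).$$
For $x\leq M$ this follows from $1-e^{-cx}\leq cx$, and for $x>M$ the right-hand side is negative. Let $\beta(M)$ be the supremum of $\P(D_t>M)$ over all pairs of paths of the family and all times. Taking expectations in (\ref{key}), we see that $u_t=\E[1-e^{-cD_t}]\leq1$ satisfies
$$u_{t+1}\leq u_t-\E\left[D_te^{-cD_t}\right]\leq(1-\eta)u_t+\eta\beta(M).$$
If both paths start at or before time $t-n$, it follows that
$$\left(1-e^{-c\phi(\varepsilon)}\right)\P\left(\vert\lambda_t-\lambda'_t\vert>\varepsilon\right)\leq u_t\leq(1-\eta)^n+\beta(M).$$
Finally, $\beta(M)\to0$ as $M\to\infty$, because the family is tight and $K_t$ has the distribution of $K_0<\infty$. It remains to choose first $M$ and then $n$ large enough. $\square$

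\subsection{Convergence of the backward iterations and proof of Theorem \ref{main}}

\paragraph{Existence.}
Take $\mathcal{G}=\sigma(X)$ and $\xi_t=(X_t,U_t)$. By Lemma \ref{tight} and Proposition \ref{forget}, $\lambda^m_0$ is Cauchy in probability as $m\to-\infty$. It therefore converges in probability, and almost surely along a subsequence. Each $\lambda_0^m$ is a measurable function of $(\xi_{-1},\xi_{-2},\ldots)$ and $F$ is closed, so the limit can be written $H(\xi_{-1},\xi_{-2},\ldots)$ with $H$ measurable and $F$-valued. Define
\begin{equation}\label{shift}
\lambda_t=H(\xi_{t-1},\xi_{t-2},\ldots),\qquad Y_t=\Psi(\lambda_t,U_t),\qquad t\in\Z.
\end{equation}
The process $\xi$ is stationary and ergodic, since an i.i.d.\ sequence is mixing and the product of an ergodic system with a mixing one is ergodic \citep[Section 2.6]{Pet}. By (\ref{shift}), $((Y_t,\lambda_t,X_t))_{t\in\Z}$ is then stationary and ergodic as well.

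We check (\ref{dynamic}). All the conditioning variables in its first equation are $\F_t$-measurable, so that equation follows from (\ref{cond}). For the second, stationarity of $\xi$ shows that $\lambda^m_t\to\lambda_t$ in probability for every $t$, and then $\P(Y^m_t=Y_t)\to1$ by (\ref{cond}). On the event $\{Y^m_t=Y_t\}$, {\bf A1} gives
$$\vert\lambda^m_{t+1}-f(\lambda_t,Y_t,X_t)\vert\leq\kappa_t\vert\lambda^m_t-\lambda_t\vert.$$
Letting $m\to-\infty$, we get $\lambda_{t+1}=f(\lambda_t,Y_t,X_t)$ almost surely.

\paragraph{Uniqueness.}
Let $(\widetilde Y,\widetilde\lambda,X)$ be a stationary solution and $\mathcal{G}$ the sigma-field it generates. Enlarge the probability space by an independent sequence $(U_t)_{t\in\Z}$. Let $(\widehat Y^m,\widehat\lambda^m)$ be the path started at time $m$ from $\widetilde\lambda_m$. By (\ref{dynamic}) and (\ref{cond}), this path and $(\widetilde Y_t,\widetilde\lambda_t)_{t\geq m}$ are generated from $(X,\widetilde\lambda_m)$ by the same transition probabilities. Hence
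\begin{equation}\label{law}
\left(\widehat Y^m_t,\widehat\lambda^m_t,X_t\right)_{t\geq m}\stackrel{d}{=}\left(\widetilde Y_t,\widetilde\lambda_t,X_t\right)_{t\geq m}.
\end{equation}
In particular every $\widehat\lambda^m_t$ has the distribution of $\widetilde\lambda_0$, so the paths $(\widehat Y^m,\widehat\lambda^m)$ and $(Y^m,\lambda^m)$, $m\in\Z$, together form a tight family. For each $t$, Proposition \ref{forget} gives $\widehat\lambda^m_t-\lambda^m_t\to0$ in probability as $m\to-\infty$, and then $\P(\widehat Y^m_t=Y^m_t)\to1$ by (\ref{cond}). In view of (\ref{law}), the finite-dimensional distributions of $(\widetilde Y,\widetilde\lambda,X)$ are the weak limits of those of $(Y^m,\lambda^m,X)$. The latter do not depend on the solution we started from. $\square$

\paragraph{Note.}
For an arbitrary Borel set $F$, the variables $\lambda^m_0$ still converge in probability in $\R^k$, and \emph{a stationary solution exists if and only if their limit belongs to $F$ almost surely}. If it does, the existence proof applies unchanged and gives an ergodic solution. Conversely, the uniqueness proof shows that the limit has the distribution of $\widetilde\lambda_0$ for any stationary solution.

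\section{Examples}\label{S3}

Assumptions {\bf A1-A3} are verified in \citep{DNT} for categorical, count, GARCH type and threshold autoregressive models. For all of them, (\ref{shift}) represents the stationary solution as a causal function of the covariates and of an i.i.d.\ noise. In general the choice of the noise matters: Doukhan and Truquet \citep{DT} give uniformly ergodic autoregressions with no such representation in terms of their usual innovations. Our proof works for any pair $(\Psi,U)$ with the properties stated in Lemma \ref{coupling}, and in the two cases below the usual noise has them.

\subsection{Binary time series}
Let $E=\{0,1\}$, $F=\R$ and $p(1\vert s)=G(s)$ for a distribution function $G$. Take $U$ uniform on $[0,1]$ and $\Psi(s,U)=\1_{\{U\leq G(s)\}}$. Then
$$\P\left(\Psi(s,U)\neq\Psi(s',U)\right)=\vert G(s)-G(s')\vert=d_{TV}\left(p(\cdot\vert s),p(\cdot\vert s')\right),$$
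so the bound of Lemma \ref{coupling} follows directly from {\bf A3}. By \citep{DNT}, this assumption holds for the probit and logistic models.

\subsection{Count time series}
Let $E=\N$ and $F=\R_+$, and let $p(\cdot\vert s)$ be the Poisson distribution with mean $s$. Take for $U$ a unit rate Poisson counting process and set $\Psi(s,U)=U(s)$. Then $\P(U(s)=U(s'))=e^{-\vert s-s'\vert}$, which gives both {\bf A3} and the bound of Lemma \ref{coupling} with $\phi(r)=r$. Consider the threshold update
$$f(s,y,x)=a(y,x)s+b(y,x)y+w(y,x),$$
where $a,b,w$ are nonnegative and measurable, with arbitrary jumps in $y$. Write $\bar a(x),\bar b(x),\bar w(x)$ for their suprema over $y$, and assume that these are finite, that they have $\log^+$ moments at $X_0$, and that $\E\log(\bar a(X_0)+\bar b(X_0))<0$. Then {\bf A1-A2} hold with $\kappa=\bar a$, $\gamma=\bar a+\bar b$, $\delta=\bar w$, $\alpha=1$ and $V(s)=s$. The stationary solution satisfies $Y_t=U_t(\lambda_t)$, and $\lambda_t$ is a function of $(X_j,U_j)_{j<t}$.

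\end{document}
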